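\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\MF}{MF}
\DeclareMathOperator{\gr}{gr}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\Sch}{\mathbb S}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cO}{\mathcal O}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\UP}{\mathcal{UP}_{n,k}}
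\newcommand{\sHom}{\mathcal Hom}
\newcommand{\sEnd}{\mathcal End}
\newcommand{\LL}{\underline{\Lambda}_L}
\newcommand{\Ce}{\check C}

\title{\Large\bf A SHORT PROOF OF HOMOLOGICAL PROJECTIVE DUALITY FOR GRASSMANNIANS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For coprime $k$ and $n$, Doyle identified the homological projective dual of $Gr(k,n)$, in its Pl\"ucker embedding, with matrix factorizations over a noncommutative crepant resolution (NCCR) of a family of affine cones. We give a short proof of this theorem, including the existence of the NCCR.

The proof consists of one cohomology calculation, one induction on weights and one lifting argument. The first two give the NCCR, and they also reprove Fonarev's Lefschetz decomposition. The third identifies the dual, working over the whole dual projective space at once.
\end{abstract}

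\tableofcontents

\section{Introduction}

The purpose of this paper is to simplify the proof of Doyle's description \cite{Doy21} of the homological projective dual (HPD) of
\[ Gr=Gr(k,V)\hookrightarrow \PP(\wedge^kV). \]
Here $\dim V=n$, $1<k<n-1$, and $k$ and $n$ are coprime. Let $S$ be a vector space of dimension $k$. Let $\UP$ be the set of Young diagrams $\alpha=(\alpha_1,\dots,\alpha_k)$ with
\begin{equation}\label{eq:UP}
\alpha_i\le (n-k)(k-i)/k \qquad (1\le i\le k),
\end{equation}
and put $U=\bigoplus_{\alpha\in\UP}\Sch^\alpha S^*$. The description has two parts \cite[Theorems 1.1 and 1.2]{Doy21}.

\begin{theorem}\label{thm:A}
Let $A$ be the coordinate ring of $\Hom(S,V)$, so that $R=A^{SL(S)}$ is the coordinate ring of the affine cone over $Gr$. Then $\Lambda=\End_R\big((U\otimes A)^{SL(S)}\big)$ is an NCCR of $R$.
\end{theorem}

\begin{theorem}\label{thm:B}
Over $\PP(\wedge^kV^*)$ there is a bundle with fibre $\Spec R$, carrying an NCCR with fibre $\Lambda$ and a tautological superpotential $W$. The category of matrix factorizations of $W$ over this NCCR is the HPD of $Gr$.
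\end{theorem}

The duality is taken with respect to the Lefschetz decomposition in Corollary \ref{cor:lefschetz}. Theorem \ref{thm:final} is the precise version of Theorem \ref{thm:B}, and it covers every linear subspace $L\subset\wedge^kV^*$. The next two subsections compare our proof with the existing arguments and say what we take from them.

\subsection{Non-commutative crepant resolutions}

An NCCR of a normal Gorenstein domain $R$ is an algebra $\End_R(M)$, with $M\neq0$ finitely generated and reflexive, which is a maximal Cohen--Macaulay $R$-module and has finite global dimension.

Doyle proves that $\Lambda$ is Cohen--Macaulay using Van den Bergh's spectral sequence for local cohomology along the null cone \cite{VdB91}. As he points out, one can instead quote the classification of Cohen--Macaulay modules of covariants by Raicu, Weyman and Witt \cite[Theorem 4.6]{RWW14}. For finite global dimension he uses the method of \v{S}penko and Van den Bergh \cite{SVdB17} together with staircase complexes \cite{Fon13,DS14}. A second route, in \cite[Section 4]{Doy21}, feeds Fonarev's Lefschetz decomposition \cite{Fon13} into Kuznetsov's theory of categorical resolutions \cite{Kuz08}. The recent general constructions in \cite{Han24,HN26} likewise start from a full decomposition or a tilting generator.

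We assume none of these results. Lemma \ref{lem:ext} applies Borel--Weil--Bott on $Gr$ to all twists at once, using a weight estimate that appears in \cite[Section 3.3]{Doy21}. It gives Cohen--Macaulayness, semi-orthogonality and the vanishing needed for HPD. A single induction then gives both finite global dimension and fullness of the Lefschetz decomposition. The ideas in this induction are not new. The Koszul complex is the one behind the staircase complexes, and the quantity that decreases is a version of Fonarev's distance to a triangular diagram, which Doyle also uses. Doyle also remarks that the two generation arguments are parallel. We give a formula for that distance which works for every dominant weight, so there is no separate reduction to diagrams in a rectangle.

\subsection{Homological projective duality}

Every Lefschetz decomposition has an abstract dual category, and Kuznetsov's fundamental theorem describes its linear sections \cite{Kuz07,Per19}. Like Doyle, we quote this general theorem in the form given by Rennemo \cite{Ren17}. The content of Theorem \ref{thm:B} is the identification of the abstract dual with matrix factorizations over the NCCR.

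Doyle makes this identification through a categorical resolution and a window subcategory on a larger stack. He does so three times: without a superpotential, for one hyperplane, and over $\PP L$. Essential surjectivity comes from projection functors on categories of matrix factorizations, which in turn rely on finite global dimension.

We replace all of this by Proposition \ref{prop:lift}. We restrict a matrix factorization to a zero section, where it becomes an ordinary complex, resolve that complex, and lift the resolution one order at a time. Lifting a differential in this way goes back to Shamash and Eisenbud \cite{Sha69,Eis80}, and was used for Landau--Ginzburg models in \cite{Seg11,ADS15}. What shortens the proof here is that a resolution is needed only on the zero section, where exceptional collections supply one.

\subsection{Notation and conventions}

We work over $\CC$, and write $X=\Hom(S,V)$, $G=SL(S)$ and $A=\Sym(S\otimes V^*)$. A representation of $GL(S)$ defines a vector bundle on each quotient by $GL(S)$ that we consider. We write $T_\alpha$ for the bundle given by $\Sch^\alpha S^*$, and $T=\bigoplus_{\alpha\in\UP}T_\alpha$. On $Gr$ the bundle $S$ is the tautological subbundle and $\cO(1)=\det S^*$. The triangulated subcategory of $D^b(Gr)$ generated by the $T_\alpha$ with $\alpha\in\UP$ is denoted by $\cA$.

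\section{Background}

This section lists the standard facts that we use.

\subsection{Schur functors and Young diagrams}

The irreducible representations $\Sch^\lambda S$ of $GL(S)$ are indexed by dominant weights, that is, by non-increasing $\lambda\in\ZZ^k$. The dual has weight $(-\lambda_k,\dots,-\lambda_1)$. Two weights give the same representation of $G$ exactly when they differ by a multiple of $(1,\dots,1)$. Put $|\lambda|=\sum\lambda_i$. If $\Sch^\gamma S$ occurs in $\Sch^\lambda S\otimes\Sch^\mu S$, then $\gamma-\lambda$ is a weight of $\Sch^\mu S$. Hence $|\gamma|=|\lambda|+|\mu|$ and
\begin{equation}\label{eq:LR}
\lambda_i+\mu_k\le\gamma_i\le\lambda_i+\mu_1 .
\end{equation}
For $\alpha\in\UP$ we have $\alpha_k=0$. By coprimality, \eqref{eq:UP} is strict for $i<k$.

\subsection{Borel--Weil--Bott}

\begin{theorem}[{\cite[Section 4.1]{Wey03}}]\label{thm:bott}
Let $0\to K\to E\otimes\cO\to Q\to0$ be the tautological sequence on a Grassmannian of a vector space $E$, and let $\rho=(\dim E-1,\dots,1,0)$. Let $a$ and $c$ be dominant weights for $Q$ and $K$. If $(a,c)+\rho$ has a repeated entry, then $\Sch^aQ\otimes\Sch^cK$ has no cohomology. Otherwise
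\[ R\Gamma(\Sch^aQ\otimes\Sch^cK)=\Sch^\nu E[-t], \]
where $\nu+\rho$ is the decreasing rearrangement of $(a,c)+\rho$, and $t$ is the length of the sorting permutation.
\end{theorem}

On $Gr$ we apply this with $E=V^*$ and $Q=S^*$.

\subsection{Exceptional collections}

An exceptional collection is strong if there are no Ext groups of nonzero degree between its members. On a smooth projective variety such a collection generates an admissible subcategory. Each object of that subcategory is isomorphic to a bounded complex of finite sums of members of the collection \cite{Bon89}.

We use two full strong exceptional collections. The first is $\cO(1-l),\dots,\cO$ on $\PP^{l-1}$ \cite{Bei78}. The second consists of the bundles $\Sch^\lambda S^*$ on $Gr$ with $n-k\ge\lambda_1\ge\dots\ge\lambda_k\ge0$ \cite{Kap88}.

\subsection{Quotient stacks and matrix factorizations}\label{sec:mf}

Our stacks are quotients of smooth quasi-projective varieties by reductive groups. They carry an extra $\CC^*$-action, the R-charge, for which all functions have even degree, and an invariant function $W$ of degree $2$. A matrix factorization is an equivariant vector bundle $F$ with an endomorphism $d_F$ of degree $1$ such that $d_F^2=W$. These are the objects of a triangulated category $D^b(-,W)$, whose shift is the twist of the R-charge \cite[Section 2.2]{ADS15}, \cite[Section 2.2]{Ren17}.

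Each of our varieties has a finite cover by invariant affine open sets. Let $\Ce(F,F')$ be the space of invariant \v{C}ech cochains of $\sHom(F,F')$, graded by \v{C}ech degree plus R-charge. On cochains of \v{C}ech degree $j$ put $D=\delta+(-1)^jd_{F'}$, where $\delta$ is the \v{C}ech differential. Then $D^2=W$, and $D(vu)=(Dv)u$ for every global endomorphism $u$ of $F$. The morphisms from $F$ to $F'$ are the cohomology of $\Ce(F,F')$ for the differential
\[ \partial v=Dv-(-1)^{\deg v}\,v\,d_F . \]
Note that $\Ce(F,F')$ and $D$ do not depend on $d_F$.

\section{Algebraic NCCR}

In this section we prove Theorem \ref{thm:A} and obtain the Lefschetz decomposition from the same argument.

\subsection{Setup}

The non-injective maps have codimension $n-k+1\ge2$ in $X$. The injective maps form a principal $G$-bundle over the punctured cone $\Spec R\setminus0$, which is the $\CC^*$-bundle over $Gr$ associated with $\cO(-1)$. So for a representation $N$ of $GL(S)$,
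\[ (N\otimes A)^G=\bigoplus_{m\in\ZZ}H^0(Gr,N(m)) \]
is the module of sections of a vector bundle on the punctured cone. Since $R$ is normal of dimension at least $2$, these modules are reflexive, and maps between them can be computed on the punctured cone. Therefore
\begin{equation}\label{eq:Lambda}
\Lambda=(\End U\otimes A)^G=\bigoplus_{m\in\ZZ}\Lambda_m,\qquad \Lambda_m=\Hom_{Gr}(T,T(m)).
\end{equation}
Let $e_\alpha\in\Lambda_0$ be the projection onto $T_\alpha$.

\subsection{The calculation}

\begin{lemma}\label{lem:ext}
The group $\Ext^i_{Gr}(T,T(m))$ vanishes unless $i=0$ and $m\ge0$, or $i=k(n-k)$ and $m\le-n$. The bundles $T_\alpha$ with $\alpha\in\UP$, ordered by $|\alpha|$, form a strong exceptional collection.
\end{lemma}

\begin{proof}
Let $\Sch^\gamma S^*$ be a summand of $T_\alpha^*\otimes T_\beta$, with $\alpha,\beta\in\UP$. As $\alpha_k=\beta_k=0$, \eqref{eq:LR} gives $-\alpha_{k+1-i}\le\gamma_i\le\beta_i$. Hence $\gamma_1\ge0\ge\gamma_k$, and for $i<k$
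\[ \gamma_i-\gamma_{i+1}\le\beta_i+\alpha_{k-i}<(n-k)\frac{k-i}{k}+(n-k)\frac ik=n-k. \]
By Theorem \ref{thm:bott}, the cohomology of $\Sch^\gamma S^*(m)$ is determined by the sequence
\[ (c_1,\dots,c_k,\ n-k-1,\dots,1,0),\qquad c_i=\gamma_i+m+n-i. \]
Suppose the cohomology is nonzero. Then no $c_i$ lies in $[0,n-k-1]$. The $c_i$ decrease in steps of at most $n-k$, so they cannot jump over this interval either. There are two cases. If $c_k\ge n-k$, the cohomology is in degree $0$ and $m\ge-\gamma_k\ge0$. If $c_1<0$, it is in degree $k(n-k)$ and $m\le-n-\gamma_1\le-n$.

For $m=0$, only summands with $\gamma_k\ge0$ contribute. Since $|\gamma|=|\beta|-|\alpha|$, this forces $|\beta|>|\alpha|$ or $\gamma=0$. The trivial summand occurs only for $\alpha=\beta$, and then exactly once.
\end{proof}

\begin{corollary}\label{cor:CM}
The $R$-module $\Lambda$ is maximal Cohen--Macaulay, and $R$ is Gorenstein.
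\end{corollary}

\begin{proof}
By \eqref{eq:Lambda}, the local cohomology of $\Lambda$ at the vertex is zero in degrees $0$ and $1$. In degree $i+1\ge2$ it is $\bigoplus_m\Ext^i(T,T(m))$. So it vanishes below degree $k(n-k)+1=\dim R$. The summand $R$ of $\Lambda$ is therefore also Cohen--Macaulay, and it is Gorenstein because $\omega_{Gr}=\cO(-n)$.
\end{proof}

\subsection{Finite global dimension}

Call a dominant weight $\lambda\in\ZZ^k$ \emph{triangular} if $\lambda-(\lambda_k,\dots,\lambda_k)\in\UP$. We record a dominant weight by the set
\[ b(\lambda)=\{b_1>\dots>b_k\},\qquad b_i=\lambda_i+k-i. \]
A \emph{successor} of $\lambda$ is a dominant weight whose set is obtained from $b(\lambda)$ by replacing $b_k$ with an integer $c\notin b(\lambda)$, where $b_k<c\le b_k+n$.

Give $b_i$ the \emph{height} $h_i=b_i+ni/k$. The heights are distinct by coprimality. Let $y(\lambda)$ be the element of $b(\lambda)$ of greatest height. Since
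\[ h_i-h_k=\lambda_i-\lambda_k-(n-k)(k-i)/k, \]
the non-negative integer $y(\lambda)-\lambda_k$ is zero exactly when $\lambda$ is triangular.

\begin{lemma}\label{lem:height}
If $\lambda$ is not triangular and $\nu$ is a successor of $\lambda$, then $\nu_k>\lambda_k$ and $y(\nu)\le y(\lambda)$.
\end{lemma}

\begin{proof}
Write $b(\nu)=\{b'_1>\dots>b'_k\}$. We removed the least element and inserted a larger one, so $\nu_k=b'_k>b_k=\lambda_k$. Let $y=y(\lambda)=b_j$. Then $j<k$, so $y\in b(\nu)$.

If $c<y$, the elements $\ge y$ keep their positions and their heights. So $y(\nu)\le y$.

If $c>y$, then $y$ moves to position $j+1$ and has height $h_j+n/k$. No element of $b(\nu)$ is higher. Indeed, for $i\ge2$ we have $b'_i\le b_{i-1}$, so $b'_i$ has height at most $h_{i-1}+n/k$. Also $b'_1\le\max(b_1,b_k+n)\le\max(h_1,h_k)\le h_j$, so $b'_1$ has height at most $h_j+n/k$. Thus $y(\nu)=y$.
\end{proof}

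We now work in the bounded derived category of finitely generated $GL(S)$-equivariant $A$-modules. Put $E_\lambda=\Sch^\lambda S\otimes A$.

\begin{lemma}\label{lem:koszul}
For each dominant $\lambda$ there is an equivariant module $N_\lambda$ with the following properties.
\begin{enumerate}
\item[(a)] $E_\lambda$ lies in the triangulated subcategory generated by $N_\lambda$ and the $E_\nu$, for $\nu$ a successor of $\lambda$.
\item[(b)] $N_\lambda$ is supported on the non-injective maps.
\item[(c)] If $\Sch^\mu S$ occurs in $N_\lambda$, then $\mu_k=\lambda_k$ and $\mu_i\ge\lambda_i$ for all $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $K\subset S\otimes\cO$ be the tautological line bundle on $\PP(S)$, with quotient $Q$. The locus $\{x|_K=0\}\subset\PP(S)\times X$ has a Koszul resolution with terms $\wedge^iV^*\otimes K^i\otimes A$, for $0\le i\le n$. Its structure sheaf, viewed on $\PP(S)$, is $\Sym(Q\otimes V^*)$. Tensor the resolution with $\Sch^{(\lambda_1,\dots,\lambda_{k-1})}Q\otimes K^{\lambda_k}$ and push it down to $X$.

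By \eqref{eq:LR}, the sheaf being resolved is a sum of bundles $\Sch^{(\mu_1,\dots,\mu_{k-1})}Q\otimes K^{\lambda_k}$ on $\PP(S)$ with $\mu_i\ge\lambda_i$. Each $(\mu_1,\dots,\mu_{k-1},\lambda_k)$ is dominant. By Theorem \ref{thm:bott} the derived pushdown is thus a single module $N_\lambda$, and (c) holds. Property (b) holds by construction.

Now apply Theorem \ref{thm:bott} to the $i$th term, whose sequence is $(b_1,\dots,b_{k-1},b_k+i)$. For $i=0$ we get $E_\lambda$. For $i>0$ we get either zero or a shift of $\wedge^iV^*\otimes E_\nu$, where $\nu$ is the successor with $c=b_k+i$. This proves (a).
\end{proof}

\begin{proposition}\label{prop:generate}
Each $E_\lambda$ lies in the triangulated subcategory generated by the $N_\mu$ with $\mu$ not triangular, and the $E_\nu$ with $\nu$ triangular and $\lambda_k\le\nu_k\le y(\lambda)$.
\end{proposition}

\begin{proof}
Induct on $y(\lambda)-\lambda_k$. If this is zero, take $\nu=\lambda$. Otherwise use Lemma \ref{lem:koszul}(a). By Lemma \ref{lem:height}, each successor $\nu$ satisfies $[\nu_k,y(\nu)]\subsetneq[\lambda_k,y(\lambda)]$.
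\end{proof}

\begin{theorem}\label{thm:nccr}
The algebra $\Lambda$ has finite global dimension. Hence it is an NCCR of $R$.
\end{theorem}

\begin{proof}
Consider the exact functor $\Psi(N)=(U\otimes N)^G$ to left $\Lambda$-modules. It sends $E_\nu$, for $\nu$ triangular, to one of the projective modules $\Lambda e_\alpha$. If $\mu$ is not triangular, then by Lemma \ref{lem:koszul}(c) no $\Sch^\nu S$ with $\nu$ triangular occurs in $N_\mu$, so $\Psi(N_\mu)=0$. By Proposition \ref{prop:generate}, every $\Psi(E_\lambda)$ has finite projective dimension.

Let $A_+\subset A$ be the ideal of the origin. The Koszul complex is a finite resolution of $U^*\otimes A/A_+$ by finite sums of modules $E_\lambda$. So $\Psi(U^*\otimes A/A_+)=\End_G(U)$ has finite projective dimension. When $\Lambda$ is graded by polynomial degree in $A$, this module is its degree zero part, a product of copies of $\CC$. The global dimension of a non-negatively graded noetherian algebra of this kind equals the projective dimension of its degree zero part. Corollary \ref{cor:CM} gives the remaining conditions.
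\end{proof}

\begin{corollary}[Fonarev]\label{cor:lefschetz}
There is a semi-orthogonal decomposition
\[ D^b(Gr)=\langle\cA,\cA(1),\dots,\cA(n-1)\rangle . \]
\end{corollary}

\begin{proof}
Semi-orthogonality is the case $-n<m<0$ of Lemma \ref{lem:ext}. For fullness, restrict Proposition \ref{prop:generate} to the injective maps, descend to $Gr$ and dualize. The $N_\mu$ become zero, and $E_\nu$ becomes $\Sch^\nu S^*$, which lies in $\cA(\nu_k)$ if $\nu$ is triangular. For $\lambda$ in Kapranov's collection we have $\lambda_k\ge0$ and $y(\lambda)\le\lambda_1+k-1\le n-1$. So that collection lies in the right hand side.
\end{proof}

\section{Homological Projective Duality}

We first recall the abstract dual. We then construct the category that describes it and prove that the two are equivalent.

Fix a subspace $L\subset\wedge^kV^*$ of dimension $l\ge1$. The group $\tilde G=GL(S)\times\CC^*$ acts on $X\times\wedge^kS\times(L\setminus0)$ by
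\[ (g,s)\cdot(x,p,f)=(xg^{-1},\ s^{-1}\det(g)p,\ sf), \]
and preserves $W=f(\wedge^kx(p))$. We also write $p$ for a linear coordinate on $\wedge^kS$. It has R-charge $2$, and the other coordinates have R-charge $0$. As in \cite{Doy21}, put
\[ Y_L=[\{x\text{ injective}\}/\tilde G],\qquad \cX_L=[\{p\ne0\}/\tilde G]. \]
We write $q$ for the projection from either one to $\PP L$. The variety $Y_L$ is the total space of $\cO(-1,-1)$ over $Gr\times\PP L$. The stack $\cX_L$ has fibres $[X/G]$.

\subsection{Tautological HPD}

Let $\cB_L^W\subset D^b(Y_L,W)$ be the full subcategory of objects whose restriction to each fibre $Gr\times[f]$ of the zero section lies in $\cA$. For $L=\wedge^kV^*$ this is the HP dual category of $Gr$, as defined in \cite[Section 3.2]{Ren17}. It is Kuznetsov's definition \cite{Kuz07}, transported from the universal hyperplane section by Kn\"orrer periodicity. For general $L$ it is the base change of that category to $\PP L$.

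The fundamental theorem holds for any Lefschetz decomposition of a smooth projective variety. For Corollary \ref{cor:lefschetz} it says the following.

\begin{theorem}[{\cite[Theorem 1.1 and Section 3.2]{Ren17}}]\label{thm:fundamental}
Suppose that $Gr_{L^\perp}=Gr\cap\PP(L^\perp)$ has the expected dimension. Then there are semi-orthogonal decompositions
\begin{align*}
D^b(Gr_{L^\perp})&=\langle\cB^W_L,\cA(l),\dots,\cA(n-1)\rangle &&\text{if } l\le n,\\
\cB^W_L&=\langle\cA'_{l-1}(1-l),\dots,\cA'_n(-n),D^b(Gr_{L^\perp})\rangle &&\text{if } l\ge n.
\end{align*}
In the second line each $\cA'_i$ is a subcategory equivalent to $\cA$, and the twists are by $\cO_{\PP L}(1)$. For arbitrary $L$ the same holds with $D^b(Gr_{L^\perp})$ replaced by matrix factorizations of the evaluation function on the total space of $\cO_{Gr}(-1)\otimes L$.
\end{theorem}

\subsection{Geometric HPD}

Put $R_m=H^0(Gr,\cO(m))$, and define
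\[ C_L=\Spec_{\PP L}\bigoplus_{m\ge0}R_m\otimes\cO(m),\qquad \LL=\bigoplus_{m\ge0}\Lambda_m\otimes\cO_{\PP L}(m). \]
By Lemma \ref{lem:ext}, $\Lambda_m=0$ for $m<0$. So over a standard affine chart of $\PP L$ these become $\Spec R[t_1,\dots,t_{l-1}]$ and $\Lambda[t_1,\dots,t_{l-1}]$. By Theorem \ref{thm:nccr}, $\LL$ is an NCCR of the bundle of cones $C_L$, with fibre $\Lambda$.

Place $\Lambda_m\otimes\cO(m)$ in degree $2m$. The inclusion $L\subset R_1$ is a central section $W\in R_1\otimes H^0(\cO(1))$ of degree $2$. An object of $\MF(\LL,W)$ is a graded right module $\bigoplus_{\alpha\in\UP}F_\alpha\otimes e_\alpha\LL$ with an endomorphism $d$ of degree $1$ such that $d^2=W$. Here the $F_\alpha$ are graded vector bundles of finite rank on $\PP L$. Morphisms are given by the hypercohomology of $\sHom_{\LL}$ on $\PP L$, computed with \v{C}ech cochains.

Doyle defines matrix factorizations on the NCCR as a full subcategory $\cD^W_L\subset D^b(\cX_L,W)$. An object belongs to it if its cohomology at each point $(0,p,f)$ contains only the $G$-representations $\Sch^\alpha S^*$ with $\alpha\in\UP$. We will show that $\MF(\LL,W)$ is equivalent to both $\cB^W_L$ and $\cD^W_L$, by the same argument. So let $(\cY,B,\mathcal W)$ be either of the triples
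\[ (Y_L,\ \{p=0\},\ \cB^W_L),\qquad (\cX_L,\ \{x=0\},\ \cD^W_L). \]
In both cases $\cY$ is a vector bundle over $B$, the bundle $T$ is pulled back from $B$, and $W$ lies in the ideal $I$ of $B$.

\begin{lemma}\label{lem:ff}
On $\cY$ we have $Rq_*\sEnd(T)=\LL$. Consequently
\[ \Phi:\MF(\LL,W)\to\mathcal W,\qquad \Big(\bigoplus F_\alpha\otimes e_\alpha\LL,\ d\Big)\mapsto\Big(\bigoplus q^*F_\alpha\otimes T_\alpha,\ d\Big) \]
is a fully faithful functor.
\end{lemma}

\begin{proof}
Expand in powers of $p$. On $Y_L$ we get $\bigoplus_{m\ge0}R\Hom_{Gr}(T,T(m))\otimes\cO(m)$. Over an affine chart of $\PP L$, the stack $\cX_L$ is the quotient of an affine variety by a reductive group. So there we only take invariants, and we get $\bigoplus_{m\in\ZZ}\Lambda_m\otimes\cO(m)$. Both are $\LL$ by Lemma \ref{lem:ext}. These identifications respect products, gradings and $W$.

By the projection formula, $Rq_*\sHom(\Phi P,\Phi P')=\sHom_{\LL}(P,P')$, so $\Phi$ is fully faithful. Its image lies in $\mathcal W$, because on each fibre of $B\to\PP L$ the object $\Phi P$ is a complex of sums of the $T_\alpha$ with $\alpha\in\UP$.
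\end{proof}

It remains to show that $\Phi$ is essentially surjective. Call a bundle on $\cY$ or $B$ \emph{standard} if it is a finite sum of shifts of the bundles
\[ T_\alpha\otimes q^*\cO(-i),\qquad \alpha\in\UP,\quad 0\le i<l. \]
The line bundle $\cO_{\PP L}(j)$ has no higher cohomology for $j>-l$. So Lemma \ref{lem:ff} gives
\begin{equation}\label{eq:vanish}
H^{>0}(\cY,\sEnd P)=0\quad\text{for every standard bundle $P$ on $\cY$.}
\end{equation}

\begin{lemma}\label{lem:zero}
If $F\in\mathcal W$, then $F|_B$ is isomorphic in $D^b(B,0)$ to a complex $(P_0,d_0)$ with $P_0$ standard.
\end{lemma}

\begin{proof}
First let $\cY=\cX_L$. The group $G$ fixes the points $(0,p,f)$, and $\tilde G/G$ acts on them freely with quotient $\PP L$. Splitting into $G$-isotypic parts gives $F|_B=\bigoplus_{\alpha_k=0}T_\alpha\otimes q^*F_\alpha$, where the $F_\alpha$ are bounded complexes of vector bundles on $\PP L$. If $\alpha\notin\UP$, then $F_\alpha$ is acyclic at every point, hence acyclic. Resolve the other $F_\alpha$ by Beilinson's collection.

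Now let $\cY=Y_L$, so that $B=Gr\times\PP L$. The bundles $T_\alpha\boxtimes\cO(-i)$ above form a strong exceptional collection, by Lemma \ref{lem:ext}. So there is an exact triangle $P_0\to F|_B\to N$, with $P_0$ standard and $N$ right orthogonal to the collection. Then $Rq_*\sHom(T,N)$ is right orthogonal to Beilinson's collection, so it is zero. By base change, each $N|_{Gr\times[f]}$ lies in $\cA^\perp$. It also lies in $\cA$, as the restrictions of $P_0$ and $F$ do. Hence $N=0$.
\end{proof}

\begin{proposition}\label{prop:lift}
Every $F\in\mathcal W$ is isomorphic to a matrix factorization $(P,d)$ with $P$ standard. Hence $\Phi$ is an equivalence.
\end{proposition}

\begin{proof}
Take $(P_0,d_0)$ from Lemma \ref{lem:zero}, and a \v{C}ech cocycle $\phi_0$ representing an isomorphism $P_0\to F|_B$. Let $P$ be the pullback of the bundle $P_0$ to $\cY$. Let $\mathsf E$ be the algebra of global endomorphisms of $P$, graded by R-charge, and put $\Ce=\Ce(P,F)$. We look for $d\in\mathsf E^1$ and $\phi\in\Ce^0$, restricting to $d_0$ and $\phi_0$, for which both
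\[ a=d^2-W\in\mathsf E^2\qquad\text{and}\qquad b=D\phi-\phi d\in\Ce^1 \]
vanish. Filter $\mathsf E$ and $\Ce$ by the order of vanishing along $B$, that is, by the powers $I^m$. We need two facts about these filtrations.

\smallskip
\emph{The filtrations are finite in each degree.} There is a central one-parameter subgroup $\tau$ of $\tilde G\times\CC^*_R$ which gives weight $2$ to the coordinates generating $I$, and weight $0$ to the others. For $Y_L$ it is the R-charge. For $\cX_L$ let $\tau(t)$ act by $t^2\,\mathrm{id}_S\in GL(S)$ and $t^k\in\CC^*_R$. Cochains of a fixed degree are $\tilde G$-invariant and have bounded R-charge, so they have bounded $\tau$-weights. But the $\tau$-weights of $\sHom(P,F)\otimes I^m/I^{m+1}$ tend to infinity with $m$, and $\bigcap I^m=0$. This argument works for any two equivariant bundles in place of $P$ and $F$.

\smallskip
\emph{Composition with $\phi_0$ is a quasi-isomorphism $\gr^m\mathsf E\to\gr^m\Ce$.} Here the differentials are
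\[ \partial u=d_0u-(-1)^{\deg u}ud_0,\qquad \partial v=Dv-(-1)^{\deg v}vd_0 . \]
The complex $\gr^m\Ce$ computes $R\Hom_B(P_0,F|_B\otimes I^m/I^{m+1})$. Since $\cY$ is a vector bundle over $B$, we have
\[ H^i(\cY,\sEnd P)=\bigoplus_m H^i(B,\sEnd P_0\otimes I^m/I^{m+1}). \]
So by \eqref{eq:vanish}, $\gr^m\mathsf E$ computes $R\Hom_B(P_0,P_0\otimes I^m/I^{m+1})$. The claim follows because $\phi_0$ is an isomorphism in $D^b(B,0)$.

\smallskip
Now choose any lifts $d$ and $\phi$ of $d_0$ and $\phi_0$. Then $a$ and $b$ vanish modulo $I$. Suppose they vanish modulo $I^m$, for some $m\ge1$. The definitions give $da=ad$ and $Db+bd=-\phi a$. So in $\gr^m$ we have
\[ \partial a=0,\qquad \partial b=-\phi_0a . \]
As $\phi_0$ is injective on cohomology, there is $u\in\gr^m\mathsf E^1$ with $a+\partial u=0$. Then $b-\phi_0u$ is closed. As $\phi_0$ is surjective on cohomology, we can add a cocycle to $u$ so that $b-\phi_0u+\partial v=0$ for some $v\in\gr^m\Ce^0$. Lift $u$ and $v$, and replace $(d,\phi)$ by $(d+u,\phi+v)$. Modulo $I^{m+1}$ this changes $a$ by $\partial u$, and $b$ by $\partial v-\phi_0u$. So $a$ and $b$ now vanish modulo $I^{m+1}$. After finitely many steps $a=b=0$.

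We have built a matrix factorization $(P,d)$ and a morphism $\phi:P\to F$ whose cone $N$ restricts to zero in $D^b(B,0)$. The complex $\Ce(N,N)$ then has acyclic graded pieces, and its filtration is finite in each degree. So it is acyclic, $N=0$, and $\phi$ is an isomorphism. Finally, $(P,d)$ is in the image of $\Phi$ because $q_*\sEnd(T)=\LL$.
\end{proof}

We can now give the precise form of Theorem \ref{thm:B}.

\begin{theorem}\label{thm:final}
For every nonzero $L\subset\wedge^kV^*$, the sheaf $\LL$ is an NCCR of $C_L$ with fibre $\Lambda$, and there are $\PP L$-linear equivalences
\[ \cD^W_L\simeq\MF(\LL,W)\simeq\cB^W_L , \]
compatible with restriction to subspaces of $L$. Thus $\cD^W_{\wedge^kV^*}$ is a homological projective dual of $Gr\hookrightarrow\PP(\wedge^kV)$, and Theorem \ref{thm:fundamental} holds with $\cD^W_L$ in place of $\cB^W_L$.
\end{theorem}

\begin{proof}
We saw above that $\LL$ is an NCCR. The equivalences are the two cases of Proposition \ref{prop:lift}. By its definition, $\Phi$ comes from a dg functor which commutes with tensoring by complexes of vector bundles on $\PP L$, and with restriction to $\PP L'$ for $L'\subset L$.
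\end{proof}

\begin{remark}
Let $L$ be spanned by one element $w$, cutting out a hyperplane section $Gr_H$. Then $\LL=\Lambda$, and the theorem gives
\[ D^b(Gr_H)=\langle\MF(\Lambda,w),\cA(1),\dots,\cA(n-1)\rangle . \]
This is Doyle's description of the Kuznetsov component of $Gr_H$. Here it is a special case of the theorem, and is not needed as a step in the proof.
\end{remark}

\end{document}
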